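\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{theorem}[lemma]{\bf Theorem}
\newtheorem{remark}[lemma]{\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{A short proof of algebraic time-decay for the bipolar quantum hydrodynamic model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Li, Zhang and Zhang proved that small perturbations of a constant state of the bipolar quantum hydrodynamic model in $\R^3$ are global and decay algebraically, uniformly in the Planck constant. We give a short proof of their theorem under the same hypotheses. The equations are put in symmetric form, and all orders of derivatives and all time weights are collected in one time-dependent Fourier multiplier. One energy identity and one cross term then give a non-increasing functional which controls every norm in the theorem, including the sixth derivatives of the electric field. No vorticity equation, time-differentiated system or induction on the order of derivatives is needed.
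\end{abstract}

\textbf{Key words}: Quantum hydrodynamics; Algebraic decay rate; Lyapunov functional.

\section{Introduction}

In a very small semiconductor device, the fluid description of the charge carriers has to be corrected for quantum effects. The quantum hydrodynamic (QHD) model does this by adding a force derived from the Bohm potential, a multiple of $\Delta\sqrt\rho/\sqrt\rho$. This term already appears in Madelung's fluid form of the Schr\"odinger equation \cite{Mad}. Derivations of the model can be found in \cite{Gar,Jun}.

We consider two species of carriers $i=a,b$, with charges $q_a=1$ and $q_b=-1$, which move in $\R^3$ according to
\begin{gather}
\partial_t\rho_i+\dv(\rho_iu_i)=0,\label{mass}\\
\partial_t(\rho_iu_i)+\dv(\rho_iu_i\otimes u_i)+\nabla P_i(\rho_i)
=q_i\rho_iE+\frac{\eps^2}{2}\rho_i\nabla\Big(\frac{\Delta\sqrt{\rho_i}}{\sqrt{\rho_i}}\Big)-\frac{\rho_iu_i}{\tau},\label{mom}\\
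\lambda^2\dv E=\rho_a-\rho_b-\mathcal C,\qquad \nabla\times E=0,\qquad E\to0\ \text{ as }|x|\to\infty,\label{poi}\\
(\rho_i,u_i)(x,0)=(\rho_{i0},u_{i0})(x).\label{data}
\end{gather}
Species $i$ has density $\rho_i>0$, velocity $u_i$, momentum $J_i=\rho_iu_i$ and pressure law $P_i$. The electric field is $E$ and the doping profile is $\mathcal C$. The positive numbers $\eps,\tau,\lambda$ stand for the Planck constant, the relaxation time and the Debye length, after scaling.

With only one species, small perturbations of a steady state decay exponentially; see \cite{JL} for one dimension, \cite{LM} for periodic irrotational flows and \cite{HLMO} for general flows in $\R^3$. With two species, an electrically neutral perturbation creates no restoring field, and the decay is only algebraic. Zhang, Li and Zhang \cite{ZLZ} constructed global solutions of \eqref{mass}--\eqref{data}, and Li, Zhang and Zhang \cite{LZZ} found their decay rates. The classical bipolar model ($\eps=0$) was later treated under additional low-frequency assumptions on the data, by spectral analysis \cite{WQ}, in Besov spaces \cite{XK}, and in \cite{WW} by the energy method of Guo and Wang \cite{GW}.

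The proof in \cite{LZZ} replaces the system by fourth-order wave equations for $\sqrt{\rho_i}$ and transport equations for the vorticities. It estimates them at five orders of spatial differentiation, each with a succession of time weights. It then repeats the procedure at three orders for the time-differentiated system. Our purpose is to replace this scheme by two estimates, each carried out once.

Let $\|\cdot\|$ be the $L^2(\R^3)$ norm and let $\cH^k=\{f\in L^6(\R^3):Df\in H^{k-1}(\R^3)\}$. We prove the following result, which is Theorem 1.1 of \cite{LZZ} with the dependence of the threshold on $\eps$ made explicit.

\begin{theorem}\label{main}
Let $\mathcal C\equiv c^*>0$, and let $\rho_a^*,\rho_b^*>0$ satisfy $\rho_a^*-\rho_b^*=c^*$. Let $P_i\in C^6(0,\infty)$ with $P_i'(\rho_i^*)>0$. There are constants $\delta_*,c>0$, depending only on $\rho_i^*,P_i,\tau,\lambda$, with the following property. If $\eps>0$ and
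\[
\Lambda_0:=\sum_{i=a,b}\|(\rho_{i0}-\rho_i^*,u_{i0})\|_{H^6\times\cH^5}\le\Lambda_1:=\delta_*(1+\eps)^{-2},
\]
then \eqref{mass}--\eqref{data} has a unique global solution with $\rho_i>0$ such that, for all $T>0$ and $k=0,1,2$,
\begin{equation}\label{reg}
(\rho_i-\rho_i^*,u_i,E)\in C^k\big([0,T];H^{6-2k}\times\cH^{5-2k}\times\cH^{6-2k}\big).
\end{equation}
For all $t\ge0$ and $i=a,b$ it satisfies
\begin{align}
(1+t)^k\|D^k(\rho_i-\rho_i^*)\|^2+(1+t)^5\|\eps D^6(\rho_i-\rho_i^*)\|^2&\le c\Lambda_0,&&0\le k\le5,\label{dec1}\\
(1+t)^k\|D^k(u_i,J_i,E)\|^2+(1+t)^6\|D^6E\|^2&\le c\Lambda_0,&&1\le k\le5.\label{dec2}
\end{align}
\end{theorem}

\begin{remark}
The threshold $\delta_*/4$ serves for all $\eps\le1$. For large $\eps$ a factor $\eps^{-2}$ in $\Lambda_1$ is forced by \eqref{dec1} at $t=0$. The proof gives the sharper right-hand side $c(1+\eps)^2\Lambda_0^2$. It also gives $\|(\rho_i-\rho_i^*,u_i,E)\|_{L^\infty}\le c(1+t)^{-3/4}$, by \eqref{sup} below.
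\end{remark}

\begin{remark}
In \cite{LZZ} the bound for $D^6E$ is attributed to elliptic regularity for \eqref{poi}. Combined with \eqref{dec1}, that argument yields only the weight $(1+t)^5$. The proof below gives the stated weight $(1+t)^6$.
\end{remark}

We measure the solution with the Fourier weight
\begin{equation}\label{weight}
m(\xi)=\frac{(1+\theta|\xi|^2)^{5/2}}{(1+|\xi|^2)^{1/2}},\qquad\theta=1+\delta t,
\end{equation}
where $\delta>0$ is small. At high frequencies $m$ has order four, so it uses no more regularity than the data have. At low frequencies it gives the heat-equation rate for five derivatives. Applied to the gradient of the solution, it therefore reaches $D^6E$. All nonlinear terms are handled by one elementary commutator estimate for this weight, together with a composition estimate for the pressure.

Several ingredients are borrowed. The unknown $\frac\eps2\nabla\log\rho$ and the use of $\rho$ as a weight come from the work of Benzoni-Gavage, Danchin and Descombes \cite{BDD} on the Euler--Korteweg system, where the reformulation is due to Coquel. Audiard and Vassenet \cite{AV} use them for estimates uniform in $\eps$. The cross term is a compensating function in the sense of Shizuta and Kawashima \cite{SK}, and time-weighted energies go back to Matsumura \cite{Mat}. The closest model for our functional is the time-weighted Lyapunov functional of Crin-Barat, Shou and Zuazua \cite{CSZ} for one-dimensional partially dissipative systems, which follows H\'erau and Nier. Time-dependent Fourier weights are familiar from the Navier--Stokes equations \cite{FT,OT}, and the commutator estimate is an elementary one of Kato--Ponce type \cite{KP}. Our contribution is the weight \eqref{weight} and its combination with these ideas. The only result about QHD that we quote is local existence and uniqueness for fixed $\eps$.

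Section 2 contains the calculus inequalities and the local existence statement. Theorem \ref{main} is proved in Section 3.

\section{Preliminaries}

\textbf{Notation.} The positive constants $C,c$ may depend on $\rho_i^*,P_i,\tau,\lambda$, but not on $\eps,\theta,\delta$ or time. We write $X\sim Y$ if $cY\le X\le CY$. Superscripts denote components, and repeated indices $j,k$ are summed. A function of $\xi$ is identified with the Fourier multiplier it defines. For $\theta\ge1$ and $m$ as in \eqref{weight}, put
\[
(f,g)_\theta=\int m^2\hat f\cdot\overline{\hat g}\,d\xi,\qquad\|f\|_\theta=\|mf\|.
\]
For fixed $\theta$, $\|f\|_\theta$ is a norm on $H^4$ and $\|\nabla f\|_\theta$ is a norm on $\cH^5$.

The weight is radial and non-decreasing in $|\xi|$, and $m(2\xi)\le32m(\xi)$. Since $1\le(1+\theta|\xi|^2)/(1+|\xi|^2)\le\theta$, we have
\begin{equation}\label{m1}
(1+\theta|\xi|^2)^2\le m\le\sqrt\theta\,(1+\theta|\xi|^2)^2.
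\end{equation}
Differentiating $\log m$ gives
\begin{equation}\label{m2}
|\nabla_\xi m|\le5m\min\{|\xi|^{-1},\sqrt\theta\},\qquad
0\le\partial_\theta m\le\tfrac52m\min\{\theta^{-1},|\xi|,|\xi|^2\}.
\end{equation}

\begin{lemma}\label{calc}
Let $f,f_1\in\cH^5$ and $g\in H^4$. Let $\sigma(\xi)$ be locally Lipschitz, with $\sigma/m$ bounded and $|\nabla\sigma|\le m$. Then
\begin{gather}
\|f\|_{L^\infty}\le C\theta^{-1/4}\|\nabla f\|_\theta,\qquad
\|g\|_{L^\infty}\le C\theta^{-3/4}\|g\|_\theta,\label{sup}\\
\|[\sigma,f]g\|\le C\theta^{-3/4}\|\nabla f\|_\theta\|g\|_\theta,\label{comm}\\
\|fg\|_\theta\le C\theta^{-1/4}\|\nabla f\|_\theta\|g\|_\theta,\qquad
\|\nabla(ff_1)\|_\theta\le C\theta^{-1/4}\|\nabla f\|_\theta\|\nabla f_1\|_\theta,\label{prod}
\end{gather}
where $[\sigma,f]g=\sigma(fg)-f\sigma g$ and $C$ is an absolute constant.
\end{lemma}

\noindent\textbf{Proof.} By \eqref{m1} and scaling,
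\[
\int|\xi|^{-2}m^{-2}d\xi\le C\theta^{-1/2},\qquad\int m^{-2}d\xi\le C\theta^{-3/2}.
\]
The Cauchy--Schwarz inequality thus bounds $\|\hat f\|_{L^1}$ and $\|\hat g\|_{L^1}$ by the right-hand sides in \eqref{sup}. This proves \eqref{sup}; no additive constant occurs in $f$, because $f\in L^6$.

As $m$ is monotone and doubling,
\[
|\sigma(\xi)-\sigma(\zeta)|\le32\,|\xi-\zeta|\,\big(m(\zeta)+m(\xi-\zeta)\big).
\]
Up to a constant, the Fourier transform of $[\sigma,f]g$ is $\int(\sigma(\xi)-\sigma(\zeta))\hat f(\xi-\zeta)\hat g(\zeta)\,d\zeta$. Young's inequality gives
\[
\|[\sigma,f]g\|\le C\|\widehat{\nabla f}\|_{L^1}\|g\|_\theta+C\|\nabla f\|_\theta\|\hat g\|_{L^1},
\]
and \eqref{comm} follows from the $L^1$ bound just proved for $H^4$ functions.

Finally, write $m(fg)=f\,mg+[m,f]g$. By \eqref{m2} we may take $\sigma=m/(5\sqrt\theta)$ in \eqref{comm}. With \eqref{sup} this gives the first inequality in \eqref{prod}. The second follows from the first by the Leibniz rule.\hfill$\square$

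\begin{lemma}\label{comp}
Let $F\in C^5([-r,r])$ with $F(0)=0$. If $n\in H^5$, $\|n\|_{L^\infty}\le r$ and $\|n\|_\theta\le1$, then $F(n)\in H^5$ and
\[
\|\nabla F(n)\|_\theta\le C(F,r)\|\nabla n\|_\theta.
\]
\end{lemma}

\noindent\textbf{Proof.} Subtracting $F'(0)n$, we may assume $F'(0)=0$. For $1\le k\le5$, the derivative $D^kF(n)$ consists of $F'(n)D^kn$, where $|F'(n)|\le C|n|$, and of terms $F^{(l)}(n)D^{k_1}n\cdots D^{k_l}n$ with $l\ge2$ and $k_1+\dots+k_l=k$. H\"older's inequality and the Gagliardo--Nirenberg inequality
\[
\|D^jn\|_{L^{2k/j}}\le C\|n\|_{L^\infty}^{1-j/k}\|D^kn\|^{j/k}
\]
give $\|D^kF(n)\|\le C\|n\|_{L^\infty}\|D^kn\|$. Using both sides of \eqref{m1}, we obtain
\[
\|\nabla F(n)\|_\theta\le C\sqrt\theta\sum_{k=1}^5\theta^{(k-1)/2}\|D^kF(n)\|
\le C\sqrt\theta\,\|n\|_{L^\infty}\|\nabla n\|_\theta.
\]
By \eqref{sup}, $\sqrt\theta\,\|n\|_{L^\infty}\le C$.\hfill$\square$

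\medskip
We quote the local theory from \cite[Lemma 3.1]{ZLZ}, where it is obtained by the method of \cite{LM,HLMO}.

\begin{lemma}\label{local}
Fix $\eps,\tau,\lambda>0$, and let $\mathcal C\equiv\rho_a^*-\rho_b^*$ and $P_i\in C^5(0,\infty)$. If $\rho_{i0}>0$ and $(\sqrt{\rho_{i0}}-\sqrt{\rho_i^*},u_{i0})\in H^6\times\cH^5$, then for some $T>0$ the problem \eqref{mass}--\eqref{data} has a unique solution on $[0,T]$ with $\rho_i>0$ and
\[
(\rho_i-\rho_i^*,u_i)\in C^k([0,T];H^{6-2k}\times\cH^{5-2k}),\qquad k=0,1,2.
\]
\end{lemma}

For positive densities, the hypothesis on $\rho_{i0}$ is equivalent to $\rho_{i0}-\rho_i^*\in H^6$. By a \emph{solution} we mean one with $\rho_i>0$ and $(\rho_i-\rho_i^*,u_i)$ continuous in time with values in $H^6\times\cH^5$. The rest of \eqref{reg} can then be read off from the equations, since a time derivative costs at most two space derivatives and $\nabla\Delta^{-1}$ maps $H^s$ into $\cH^{s+1}$.

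\section{The proof of Theorem \ref{main}}

\subsection{The reformulation of the problem}

We drop the index $i$ in formulas that hold for each species, and $\sum$ denotes the sum over the two species. Put
\[
\kappa=\frac\eps2,\qquad n=\rho-\rho^*,\qquad w=\kappa\nabla\log\rho,\qquad h=\frac{P'(\rho)}{\rho},\qquad h^*=\frac{P'(\rho^*)}{\rho^*}>0.
\]
For a vector field $v$ define
\[
Lv=\kappa\nabla\dv v+w^k\nabla v^k .
\]
The quantum force per unit mass is
\[
\frac{\eps^2}2\nabla\Big(\frac{\Delta\sqrt\rho}{\sqrt\rho}\Big)=\nabla\Big(\kappa\dv w+\frac12|w|^2\Big)=Lw .
\]
From \eqref{mass} we get $w_t+\nabla(u\cdot w+\kappa\dv u)=0$, and $w$ is a gradient. Hence a solution satisfies
\begin{equation}\label{sys}
\left\{\begin{aligned}
&n_t+u\cdot\nabla n+\rho\dv u=0,\\
&u_t+u\cdot\nabla u+h\nabla n-Lw+u/\tau=qE,\\
&w_t+u\cdot\nabla w+Lu=0,\\
&\lambda^2E_t+\Pi\textstyle\sum q\rho u=0,
\end{aligned}\right.
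\end{equation}
where $\Pi=\nabla\Delta^{-1}\dv$ is the orthogonal projection onto gradients. It also satisfies the constraints
\begin{equation}\label{cons}
\rho w=\kappa\nabla n,\qquad\lambda^2\dv E=\sum qn,\qquad\Pi E=E.
\end{equation}
The first constraint gives $\rho(Lv)^j=\kappa\,\partial_k(\rho\,\partial_jv^k)$. Therefore $L$ is symmetric for the weight $\rho$:
\begin{equation}\label{sym}
\int\rho\,Lv\cdot z\,dx=-\kappa\int\rho\,\partial_jv^k\,\partial_kz^j\,dx=\int\rho\,v\cdot Lz\,dx,\qquad v,z\in H^2.
\end{equation}
In \eqref{sys} the Planck constant multiplies only constant-coefficient terms, which commute with Fourier multipliers. This is why it will not appear in the estimates.

\subsection{The a priori estimate}

Let $U=(n_a,u_a,w_a,n_b,u_b,w_b,E)$ and $\theta=1+\delta t$, and set
\[
A=\|\nabla U\|_\theta,\qquad B=\|\nabla(u_a,u_b)\|_\theta,\qquad N^2=\|(n_a,n_b)\|_\theta^2+\theta A^2 .
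\]
These are continuous functions of $t$, and $B\le A\le\theta^{-1/2}N$.

\begin{lemma}\label{apriori}
There are $\delta\in(0,1]$ and $C_0\ge1$, independent of $\eps$ and $T$, such that every solution with $N\le\delta$ on $[0,T]$ satisfies $N(t)\le C_0N(0)$ on $[0,T]$.
\end{lemma}

\noindent\textbf{Proof.} By \eqref{sup}, $\|n\|_{L^\infty}\le C\delta$. For small $\delta$ we thus have $\rho\sim1$ and $h\sim1$. Since $h$ is a $C^5$ function of $n$, Lemma \ref{comp} applies to $h-h^*$. We record
\begin{equation}\label{small}
\|\nabla h\|_\theta\le CA,\qquad\theta^{-1/4}A\le\delta\theta^{-1/2},\qquad\theta^{-3/4}A\le\delta\theta^{-1}.
\end{equation}

\medskip
\noindent\textit{Step 1 (the energy identity).} Fix a radial function $\chi\in C_c^\infty(\R^3)$ with $0\le\chi\le1$ and $\chi(0)=1$. For $\nu>0$ let
\[
M=|\xi|\,m(\xi)\,\chi(\nu\xi),\qquad\tilde U=MU.
\]
The cut-off makes $\tilde U$ a $C^1$ function of time with values in every $H^s$, which justifies the integrations by parts below. Uniformly in $\nu$, we have $\|\tilde U\|\le A$ and, by \eqref{m2},
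\[
|\nabla_\xi M|\le Cm,\qquad|M_t|\le C\delta\theta^{-1}|\xi|m .
\]
Applying $M$ to \eqref{sys} gives
\begin{equation}\label{sysM}
\left\{\begin{aligned}
&\tilde n_t+u\cdot\nabla\tilde n+\rho\dv\tilde u=R_1,\\
&\tilde u_t+u\cdot\nabla\tilde u+h\nabla\tilde n-L\tilde w+\tilde u/\tau=q\tilde E+R_2,\\
&\tilde w_t+u\cdot\nabla\tilde w+L\tilde u=R_3,\\
&\lambda^2\tilde E_t+\Pi\textstyle\sum q\rho\tilde u=R_4,
\end{aligned}\right.
\end{equation}
where
\begin{align*}
R_1&=M_tn-[M,u^j]\partial_jn-[M,n]\dv u,\\
R_2&=M_tu-[M,u^j]\partial_ju-[M,h-h^*]\nabla n+[M,w^j]\nabla w^j,\\
R_3&=M_tw-[M,u^j]\partial_jw-[M,w^j]\nabla u^j,\\
R_4&=\lambda^2M_tE-\Pi\textstyle\sum q\big(M(nu)-n\tilde u\big).
\end{align*}
By \eqref{comm}, each commutator has $L^2$ norm at most $C\theta^{-3/4}A^2$. By \eqref{prod} and \eqref{sup}, $\|M(nu)\|+\|n\tilde u\|\le C\theta^{-1/4}AB$. So \eqref{small} yields
\begin{equation}\label{rem}
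\|(R_1,R_2,R_3)\|\le C\delta\theta^{-1}A,\qquad\|R_4\|\le C\delta\theta^{-1}A+C\delta\theta^{-1/2}B.
\end{equation}

Define
\[
\cE_\nu=\frac12\sum\int\big(h\tilde n^2+\rho|\tilde u|^2+\rho|\tilde w|^2\big)dx+\frac{\lambda^2}2\|\tilde E\|^2 .
\]
Multiply the equations \eqref{sysM} by $h\tilde n$, $\rho\tilde u$, $\rho\tilde w$ and $\tilde E$, integrate, and add. The terms containing $L$ cancel by \eqref{sym}. The coupling terms between $\tilde u$ and $\tilde E$ cancel because $\Pi\tilde E=\tilde E$. For the transport terms we use $\rho_t+\dv(\rho u)=0$ and $h_t+\dv(hu)=(h-\rho h')\dv u$, where $h'=dh/d\rho$. The result is
\begin{align*}
\frac{d\cE_\nu}{dt}+\frac1\tau\sum\int\rho|\tilde u|^2dx
={}&\sum\int\Big(\tfrac12(h-\rho h')\,\tilde n^2\dv u+\tilde n\,\tilde u\cdot\nabla(\rho h)\Big)dx\\
&+\sum\int\big(h\tilde nR_1+\rho\tilde u\cdot R_2+\rho\tilde w\cdot R_3\big)dx+\int\tilde E\cdot R_4\,dx.
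\end{align*}
By \eqref{sup} and \eqref{small}, $\|\nabla U\|_{L^\infty}\le C\delta\theta^{-1}$. Together with \eqref{rem} and $\theta^{-1/2}AB\le\theta^{-1}A^2+B^2$, this gives
\begin{equation}\label{en0}
\Big|\frac{d\cE_\nu}{dt}+\frac1\tau\sum\int\rho|\tilde u|^2dx\Big|\le C\delta\big(\theta^{-1}A^2+B^2\big).
\end{equation}
Integrate in time and let $\nu\to0$. By dominated convergence, the energy $\cE=\cE_0$ without cut-off is Lipschitz in time and satisfies \eqref{en0} almost everywhere. For $\nu=0$ we have $\cE\sim A^2$ and $\sum\int\rho|\tilde u|^2dx\sim B^2$. Hence, for small $\delta$,
\begin{equation}\label{en}
\frac d{dt}(\theta\cE)+c\,\theta B^2\le C\delta A^2 .
\end{equation}

\medskip
\noindent\textit{Step 2 (the cross term).} Let
\[
\cI=\sum\Big(\frac{\|n\|_\theta^2}{2\tau\rho^*}-(\dv u,n)_\theta\Big).
\]
This is a $C^1$ function of time, because $(\cdot,\cdot)_\theta$ is continuous on $H^4\times H^4$ and on $H^2\times H^6$. Write the first two equations of \eqref{sys} as
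\[
n_t=-\rho^*\dv u-\dv(nu),\qquad u_t=-u/\tau-h^*\nabla n+\kappa\nabla\dv w+qE+G,
\]
with $G=-u\cdot\nabla u-(h-h^*)\nabla n+w^j\nabla w^j$. The constraints \eqref{cons} show that the quantum and electric terms have a good sign:
\begin{gather*}
\kappa(\Delta\dv w,n)_\theta=(\nabla w,\nabla(\rho w))_\theta=\rho^*\|\nabla w\|_\theta^2+(\nabla w,\nabla(nw))_\theta,\\
\sum q(\dv E,n)_\theta=\lambda^2\|\dv E\|_\theta^2=\lambda^2\|\nabla E\|_\theta^2 .
\end{gather*}
When we differentiate $\cI$, the two terms $\pm\tau^{-1}(\dv u,n)_\theta$ cancel, and we obtain
\begin{align*}
&\frac{d\cI}{dt}+\sum\big(h^*\|\nabla n\|_\theta^2+\rho^*\|\nabla w\|_\theta^2\big)+\lambda^2\|\nabla E\|_\theta^2\\
&\quad=S+\sum\Big\{(\dv u,\dv(\rho u))_\theta+\Big(G+\frac{nu}{\tau\rho^*},\nabla n\Big)_\theta-(\nabla w,\nabla(nw))_\theta\Big\}.
\end{align*}
Here $S$ collects the terms in which $\partial_t$ falls on $m^2$. By \eqref{m2},
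\[
|S|\le C\delta\sum\big(\|\nabla n\|_\theta^2+\|\dv u\|_\theta\|\nabla n\|_\theta\big)\le C\delta A^2 .
\]
By \eqref{prod} and \eqref{small},
\begin{equation}\label{quad}
\|G\|_\theta+\|nu\|_\theta+\|\nabla(nw)\|_\theta\le C\delta A,\qquad\|\nabla(\rho u)\|_\theta\le CB.
\end{equation}
For $nu$ we have taken $f=u$ and $g=n$ in \eqref{prod}, so the $L^2$ norm of $u$ is not needed. Adding $B^2$ to both sides of the identity, we find for small $\delta$
\begin{equation}\label{cross}
\frac{d\cI}{dt}+cA^2\le CB^2 .
\end{equation}

\medskip
\noindent\textit{Step 3 (the Lyapunov functional).} Let $\cF=K\theta\cE+\cI$. Since $|(\dv u,n)_\theta|\le CA\|n\|_\theta$, we have $\cF\sim N^2$ for any fixed large $K$. By \eqref{en} and \eqref{cross},
\[
\frac{d\cF}{dt}+(c-CK\delta)A^2+(cK\theta-C)B^2\le0.
\]
Fix first $K$ large and then $\delta$ small. Then $\cF$ is non-increasing, and the lemma follows.\hfill$\square$

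\subsection{The proof of the main result}

\noindent\textit{Global existence.} From now on $\delta$ is the constant of Lemma \ref{apriori}. At $t=0$ we have $m=(1+|\xi|^2)^2$. For small $\Lambda_0$ the initial densities are positive, and
\[
\|\nabla w\|_{H^4}\le C\eps\|\log(\rho/\rho^*)\|_{H^6}\le C\eps\Lambda_0,\qquad\|\nabla E\|_{H^4}\le C\Lambda_0 .
\]
Thus $N(0)\le C(1+\eps)\Lambda_0$. Choose $\delta_*\le1$ so small that $\Lambda_0\le\Lambda_1$ implies $C_0N(0)\le\delta/2$. Let $[0,T_*)$ be the maximal interval of existence of the unique solution given by Lemma \ref{local}. Lemma \ref{apriori} and the continuity of $N$ show that $N\le\delta/2$ on $[0,T_*)$, and that
\begin{equation}\label{bound}
N(t)^2\le C(1+\eps)^2\Lambda_0^2\le C\Lambda_0,\qquad0\le t<T_* .
\end{equation}

Suppose that $T_*<\infty$. Lemma \ref{local} gives no lower bound for the lifespan, so we check that the solution has a strong limit at $T_*$. By \eqref{bound} and \eqref{sys}, for fixed $\eps$ the derivatives $n_t$ and $\nabla U_t$ are bounded in $H^4$ and $H^2$ respectively. Hence $U$ extends to $t=T_*$ so that $n$ is continuous in $H^4$, while $\nabla U$ is continuous in $H^2$ and weakly continuous in $H^4$.

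For $\nu>0$ the energy $\cE_\nu$ is then continuous on $[0,T_*]$, and by \eqref{en0} it is Lipschitz uniformly in $\nu$. So $\cE$ is continuous at $T_*$. With $\nu=0$, the vector $(\sqrt h\,\tilde n,\sqrt\rho\,\tilde u,\sqrt\rho\,\tilde w,\lambda\tilde E)$, taken over both species, is therefore weakly continuous in $L^2$ and has continuous norm. It is thus strongly continuous, and so is $\nabla U$ in $H^4$. Since $\kappa\nabla n=\rho w$, the pair $(n,u)$ is continuous in $H^6\times\cH^5$ up to $T_*$, and $\rho\ge c$ there. Lemma \ref{local} now continues the solution beyond $T_*$, a contradiction. Hence $T_*=\infty$, and \eqref{reg} holds as noted after Lemma \ref{local}.

\medskip
\noindent\textit{Decay.} We have $\delta(1+t)\le\theta$, and \eqref{m1} gives
\[
\|n\|\le N,\qquad\theta^k\|D^kf\|^2\le\theta\|\nabla f\|_\theta^2\quad(1\le k\le5).
\]
Take for $f$ each of $n$, $u$, $E$, $J=\rho u$ and $\frac\eps2\nabla n=\rho w$. In every case $\theta\|\nabla f\|_\theta^2\le C\theta A^2\le CN^2$, by the definition of $A$ and by \eqref{quad}. With \eqref{bound}, this proves \eqref{dec1} and all of \eqref{dec2} except the last term.

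For that term, \eqref{weight} gives $\theta^5|\xi|^{10}\le(1+|\xi|^2)m^2$. By \eqref{cons}, $\lambda^2\|\nabla^2E\|_\theta=\|\nabla(n_a-n_b)\|_\theta$. Therefore
\[
\theta^6\|D^6E\|^2\le\theta\big(\|\nabla E\|_\theta^2+\|\nabla^2E\|_\theta^2\big)\le C\theta A^2\le C\Lambda_0 .
\]
None of the constants in these bounds depends on $\eps$. This proves Theorem \ref{main}.\hfill$\square$

\end{document}
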